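\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
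\newcommand{\hor}{\mathrm{hor}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\title{Scalar Schwarzians as coordinates\\ on moduli of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The determinant of the Szeg\H{o} kernel assigns an
$\mathrm{SL}_n$-oper to an acyclic bundle of rank $n$ on a compact
curve. Bundles with fixed determinant and opers depend on the same
number of parameters, and Ben-Zvi and Biswas conjectured that this
Wirtinger map is finite.

In genus at least three and in every rank, we prove that the map is
generically finite exactly when the curve is not hyperelliptic. The
scalar higher Schwarzians of degrees $2,\ldots,n$ are then \'etale
coordinates on a dense open subset of the moduli space. The proof
rests on a matrix form of Max Noether's theorem: a general spectral
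curve is the characteristic curve of a matrix of holomorphic one-forms.

Global finiteness depends on the rank. We prove the conjecture in rank
two for a general curve, and disprove it on every curve in each rank
at least six.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth compact complex curve of genus $g\ge2$, with
canonical bundle $K$. A bundle $E$ is \emph{acyclic} if
$H^0(E)=H^1(E)=0$. Its Szeg\H{o} kernel $s_E$ is the unique section of
$E\boxtimes(E^*\otimes K)$ on $X\times X$ with a simple pole of residue
$\Id$ along the diagonal and no other pole. In a suitable frame,
\begin{equation}\label{eq:intro}
 s_E(x,y)=\bigl(\Id+B_2(x)h^2+B_3(x)h^3+\cdots\bigr)\frac{dy}{h},
 \qquad h=y-x.
\end{equation}
A change of coordinate adds one twelfth of its Schwarzian derivative to
$B_2$. Thus an acyclic line bundle determines a projective structure
on $X$, a construction which goes back to Klein and Wirtinger.

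Jafari \cite{Jafari} organizes the remaining coefficients of
\eqref{eq:intro} into matrix-valued higher Schwarzians. He uses them to
separate line bundles and to recover extensions of line bundles, whose
classes are lost on taking the determinant of the kernel. We ask how
much this determinant retains about a general bundle of arbitrary rank.

\subsection{From the determinant of the kernel to coordinates}

Fix $n\ge2$ and a line bundle $\Lambda$ of degree $n(g-1)$. Let
$U(n,\Lambda)$ be the acyclic locus in the moduli space of semistable
bundles of rank $n$ and determinant $\Lambda$. It is the complement of
the ample theta divisor \cite{DN}, hence an irreducible affine variety
of dimension $(n^2-1)(g-1)$.

The \emph{Klein map} sends $E$ to $\det s_E$. The expansion of
$\det s_E$ through order $n$ along the diagonal is an
$\mathrm{SL}_n$-oper, that is, a monic scalar differential operator of
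order $n$ without subprincipal term. Such an operator is equivalent to
one differential $w_k(E)$ in each degree $k=2,\ldots,n$. This gives the
\emph{Wirtinger map}
\begin{equation}\label{eq:wirtinger}
 w=(w_2,\ldots,w_n):U(n,\Lambda)\longrightarrow
 \bigoplus_{k=2}^nH^0(K^k).
\end{equation}
Its source and target have the same dimension.

Ben-Zvi and Biswas \cite{BB2} introduced both maps for
$\Lambda=\vartheta^n$, where $\vartheta$ is a theta characteristic. On
the locus of direct sums of line bundles, they proved that the Klein
map is finite for every curve and that the Wirtinger map is finite for
a general curve. They conjectured finiteness on all of $U(n,\Lambda)$,
which would give canonical coordinates on the moduli space. Biswas,
Hurtubise and Roubtsov \cite{BHR} later replaced the determinant in this
construction by the trace. They asked how close the resulting
\emph{trace map} $\widetilde w$ is to being injective or surjective.

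\begin{maintheorem}[Coordinates in every rank]\label{thm:A}
Let $g\ge3$. Suppose that $n\ge3$ and $\Lambda$ is arbitrary, or that
$n=2$ and $\Lambda=K$. The Wirtinger map is dominant, and hence
generically finite, if and only if $X$ is not hyperelliptic. The same
statement holds for the trace map.
\end{maintheorem}

On every non-hyperelliptic curve, the components of $w_2,\ldots,w_n$
therefore form a transcendence basis for the function field of the
moduli space. A general oper comes from a finite nonempty set of
bundles. The kernel $\det s_E$ depends only on the theta divisor of $E$
in the Jacobian. For general curves of large genus, that whole divisor
is known to determine a general bundle \cite{BV,HH}.
Theorem~\ref{thm:A} allows a finite ambiguity, but it needs no
generality assumption on the curve and uses the least possible number
of functions.

\subsection{From generic to global finiteness}

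Since the source of \eqref{eq:wirtinger} is affine, finiteness means
that the oper diverges whenever the bundle approaches the theta
divisor. This holds in rank two and fails in large rank.

\begin{maintheorem}[Finiteness in rank two]\label{thm:B}
For a general curve of genus $g\ge2$, the Wirtinger map
$U(2,K)\to H^0(K^2)$ is finite and surjective. In particular, the Klein
map is finite, and every projective structure on $X$ comes from the
Szeg\H{o} kernel of a rank-two bundle.
\end{maintheorem}

\begin{maintheorem}[Failure from rank six]\label{thm:C}
For every curve of genus $g\ge2$, every $n\ge6$, and every $\Lambda$,
the Klein map is constant along a curve in $U(n,\Lambda)$. Thus neither
the Klein map nor the Wirtinger map is finite.
\end{maintheorem}

The conjecture is therefore false as stated. We do not decide global
finiteness on a general curve of genus $g\ge3$ in ranks three, four and
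five.

\subsection{From the theta divisor to spectral curves}

Near the theta divisor the kernel has a pole, whose coefficient
restricts to a Higgs field $\phi$ on the diagonal. The leading term of
$w_k$ is a multiple of $\tr\phi^k$. If the limiting bundle has exactly
$n$ sections, these traces are those of an $n\times n$ matrix of
one-forms. Theorem~\ref{thm:A} is thereby reduced to the following
statement and to a calculation which fixes the determinant.

\begin{maintheorem}[A matrix Noether theorem]\label{thm:D}
Let $X$ be a non-hyperelliptic curve and let $n\ge1$. A general
polynomial $\lambda^n+q_1\lambda^{n-1}+\cdots+q_n$, with
$q_k\in H^0(K^k)$, equals $\det(\lambda-\psi)$ for some
$\psi\in\Mat_n(H^0(K))$.
\end{maintheorem}

In other words, the Higgs fields on the trivial bundle dominate the
Hitchin base. The case $n=2$ is equivalent to a refinement of Noether's
theorem due to Lazarsfeld \cite[Theorem~1.1]{Gieseker}, which was
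applied to differential systems in \cite{BD}.

\subsection*{Reading guide and conventions}

Section~\ref{sec:kernel} defines the maps and treats hyperelliptic
curves. Sections~\ref{sec:noether} and~\ref{sec:boundary} prove
Theorems~\ref{thm:D} and~\ref{thm:A}. Sections~\ref{sec:ranktwo}
and~\ref{sec:six} prove Theorems~\ref{thm:B} and~\ref{thm:C}; each can
be read directly after Section~\ref{sec:kernel}.

We write $E^\vee=E^*\otimes K$, and $\End_0E$ for the trace-free
endomorphisms. We fix $\vartheta$ and the projective structure given by
uniformization. Local coordinates are projective.

\section{The determinant of the kernel}\label{sec:kernel}

The horizontal kernel has two natural scalar contractions. We expand
each in differentials, and then record the restriction imposed by a
hyperelliptic involution.

\subsection{The scalar differentials}

In any local frame of an acyclic bundle $E$, write
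\begin{equation}\label{eq:H}
 s_E(x,y)=H(x,y)\frac{dy}{h},\qquad
 H=\Id+\sA(x)h+H_2(x)h^2+\cdots .
\end{equation}
We recall three facts from \cite{BB1} and \cite[\S12]{Jafari}. The
kernel varies algebraically in families of acyclic bundles. The formula
$\nabla=d+\sA\,dx$ defines a holomorphic connection on
$E\otimes\vartheta^{-1}$. In dual frames,
\begin{equation}\label{eq:dual}
 H_{E^\vee}(x,y)=H_E(y,x)^{\mathsf t}.
\end{equation}
The frame in \eqref{eq:intro} is a horizontal one. Up to conjugation,
the matrix in that formula is
\begin{equation}\label{eq:hor}
 H^{\hor}(x,y)=H(x,y)G_x(y),\qquad
 \partial_yG_x=-\sA(y)G_x,\quad G_x(x)=\Id .
\end{equation}
Its trace and determinant are independent of the frame. They are also
independent of the projective coordinate, since
$\sqrt{dx}\sqrt{dy}/h$ is M\"obius invariant. Hence they are germs of
functions along the diagonal $\Delta\subset X\times X$.

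For $q\in H^0(K^k)$, put
\[
 T_k(q)(x,y)=\frac{(2k-1)!}{(k-1)!^2}
 \int_x^y\Bigl(\frac{(u-x)(y-u)}{y-x}\Bigr)^{k-1}q(u)\,du .
\]
The fraction in parentheses transforms as a vector field in $u$ under
M\"obius maps, so $T_k(q)$ is again such a germ. It equals
$q(x)h^k+O(h^{k+1})$, and exchanging $x$ and $y$ multiplies it by
$(-1)^k$. By successive subtraction, a germ
$f=\sum_{k\ge2}f_k(x)h^k$ has a unique formal expansion
$\sum_{k\ge2}T_k(q_k)$. Here
\begin{equation}\label{eq:triangular}
 q_k=f_k+\sum_{2\le j<k}c_{kj}f_j^{(k-j)}
\end{equation}
with universal constants $c_{kj}$. Define $w_k(E)$ and
$\widetilde w_k(E)$ by
\[
 \log\det H^{\hor}=\sum_{k\ge2}T_k(w_k),\qquad
 \tr H^{\hor}=n+\sum_{k\ge2}T_k(\widetilde w_k).
\]
These are morphisms on $U(n,\Lambda)$, and the trace map is
$\widetilde w=(\widetilde w_2,\ldots,\widetilde w_n)$. The first
members are
\begin{equation}\label{eq:w2}
 w_2=\widetilde w_2=\tr B_2
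 =\tr\bigl(H_2-\tfrac12\sA'-\tfrac12\sA^2\bigr),\qquad
 w_3=\widetilde w_3=\tr\bigl(B_3-\tfrac12B_2'\bigr).
\end{equation}
Thus $6w_3$ is the trace of the canonical cubic of \cite{Jafari}.

\begin{remark}[Comparison of normalizations]
The Wirtinger oper is
\[
 \vartheta^{1-n}\longrightarrow\vartheta^{1+n},\qquad
 u\longmapsto
 \partial_y^n\bigl(\det H^{\hor}(x,y)\,u(y)\bigr)\big|_{y=x}.
\]
Its higher Schwarzian of degree $k$ is $k!\,w_k$ plus a differential
polynomial in $w_2,\ldots,w_{k-1}$. The conventions of \cite{BB2} for
turning a kernel into an oper differ from ours by a triangular
automorphism of the target. The same is true of \cite{BHR} and
$\widetilde w$, which we consider on the moduli space itself, without
a quotient by duality. Such automorphisms affect none of our
statements.
\end{remark}

\subsection{Dependence on the theta divisor}

Let $\Theta_E\subset\Pic^0(X)$ be the determinantal divisor supported
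on $\{L:H^0(E\otimes L)\ne0\}$. As a section of
$(\Lambda\boxtimes\Lambda^{-1}K^n)(n\Delta)$, the determinant
$\det s_E$ vanishes on the pullback of $\Theta_E$ under
$(x,y)\mapsto\OO(y-x)$ \cite[Theorem~4.4.1]{BB1}. Indeed, the
cohomology of $E(y-x)$ is computed by the evaluation map
$H^0(E(y))\to E(y)|_x$, whose matrix is the kernel. Since $\det s_E$ is
normalized along $\Delta$, we obtain the following.

\begin{lemma}\label{lem:theta}
Acyclic bundles with the same determinant and the same theta divisor
have the same Klein image, and hence the same $w_k$ for all $k$.\qed
\end{lemma}

\begin{proposition}[The hyperelliptic relations]\label{prop:hyper}
If $X$ has a hyperelliptic involution $\iota$, then
$\iota^*w_k=(-1)^kw_k$. The Wirtinger map is not dominant unless
$n=g=2$, and the trace map is not dominant if $g\ge3$.
\end{proposition}

\begin{proof}
Put $E'=\iota^*E^\vee$. The relation $\Lambda\otimes\iota^*\Lambda
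\simeq K^n$ gives $\det E'\simeq\Lambda$. For $L\in\Pic^0(X)$ we have
$\iota^*L\simeq L^{-1}$, so $E'\otimes L\simeq\iota^*(E\otimes L)^\vee$.
Serre duality gives $\Theta_{E'}=\Theta_E$, and therefore
$w_k(E')=w_k(E)$. The involution preserves the projective structure, so
\eqref{eq:dual} gives $w_k(E')=(-1)^k\iota^*w_k(E)$.

The $(-1)^k$-eigenspace of $\iota$ in $H^0(K^k)$ has dimension
$k(g-1)+1$. It is a proper subspace for $k=2$, $g\ge3$, and for $k=3$,
$g=2$. For the trace map, use $\widetilde w_2=w_2$.
\end{proof}

\section{Spectral curves of matrices of one-forms}\label{sec:noether}

We prove Theorem~\ref{thm:D} by adding one row and one column at a
time. The new entries contribute through their residues at the zeros of
the preceding determinant. This leads to a question about coordinatewise
products of vectors, which we treat first.

\subsection{Products of orthogonal subspaces}

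Let $Z$ be a finite set. Give $\C^Z$ the coordinatewise product and the
standard bilinear form. A subspace $V\subset\C^Z$ is
\emph{indecomposable} if there is no partition $Z=Z_1\sqcup Z_2$ into
nonempty sets with $V=(V\cap\C^{Z_1})\oplus(V\cap\C^{Z_2})$. This means
that the matroid of $V$ is connected. In general there is a unique
finest such partition, whose parts are the \emph{components} of $V$.

\begin{lemma}\label{lem:product}
If $V$ is indecomposable, then for general $v\in V$ and
$v'\in V^\perp$,
\[
 vV^\perp+v'V=\Bigl\{u\in\C^Z:\sum_{z\in Z}u_z=0\Bigr\}.
\]
\end{lemma}

This also follows from the count of critical points of a product of
powers of linear forms \cite{OT}, together with the positivity of
Crapo's invariant \cite{Crapo}. We give a direct argument.

\begin{proof}
The annihilator of the left side consists of the $f\in\C^Z$ with
$fv\in V$ and $fv'\in V^\perp$. It contains the constants. It suffices
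to find one pair $(v,v')$ for which it contains nothing else. We use
induction on $|Z|$, the case $|Z|=1$ being trivial.

Fix $z\in Z$. By Tutte's theorem \cite{Tutte}, deletion or contraction
of $z$ leaves the matroid connected. Equivalently, one of $V,V^\perp$
has indecomposable projection to $\C^{Z\setminus\{z\}}$. By symmetry,
suppose that it is the projection $\bar V$ of $V$. Since $V$ is
indecomposable, it does not contain the coordinate vector at $z$, and
its general element $v$ has $v_z\ne0$. Take a general vector of
$\bar V^\perp$ and extend it by zero to $v'\in V^\perp$.

If $f$ lies in the annihilator, the induction hypothesis makes $f$
constant off $z$. Subtract this constant. Then $fv\in V$ is supported
at $z$, so $f_zv_z=0$ and $f=0$.
\end{proof}

\subsection{Residues of the inverse matrix}

Let $X$ be non-hyperelliptic and let $\psi\in\Mat_m(H^0(K))$ be general.
The zero divisor $Z$ of $\det\psi$ is reduced, as diagonal examples
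show, and has $2m(g-1)$ points. At each $z\in Z$, the inverse matrix has
a simple pole with residue of rank one. For a column $b$ and a row $c$
of holomorphic one-forms, we may therefore write
\[
 \res_z\bigl(c\,\psi^{-1}b\bigr)=\rho_z(c)\,\ell_z(b),
\]
where $\rho_z$ and $\ell_z$ are nonzero linear forms. Let
$V,V'\subset\C^Z$ be the images of $\ell=(\ell_z)$ and $\rho=(\rho_z)$.

\begin{lemma}\label{lem:indec}
One has $V'=V^\perp$, and $V$ is indecomposable.
\end{lemma}

\begin{proof}
The residue theorem gives $V'\subset V^\perp$. We have $\ell(b)=0$
exactly when $\psi^{-1}b$ is holomorphic, hence constant. Thus
$\dim V=mg-m=|Z|/2$. The same holds for $V'$, so $V'=V^\perp$.

Consider the triples $(\psi,z,z')$ with $z\ne z'$ and
$\det\psi(z)=\det\psi(z')=0$. Since $K$ is very ample, the values
$\psi(z)$ and $\psi(z')$ can be prescribed independently. The singular
matrices form an irreducible variety, so these triples do also. They
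form a generically finite cover of the space of matrices $\psi$. The
condition that $z$ and $z'$ lie in the same component of $V$ is
constructible. For general $\psi$, it consequently holds for all pairs
or for none. In the second case $V$ is a coordinate subspace. As every
$\ell_z$ is nonzero, this gives $V=\C^Z$, contrary to its dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The case $n=1$ is clear. Assume the theorem for $m=n-1$, and choose a
general $\psi$ of size $m$. The differential of the characteristic
polynomial is surjective at $\psi$. For a one-form $\omega$ and
$\epsilon\in\C$,
\[
 \det\left(\lambda-\begin{pmatrix}\psi&\epsilon b\\
 c&\omega\end{pmatrix}\right)
 =(\lambda-\omega)\det(\lambda-\psi)
 -\epsilon\,c\operatorname{adj}(\lambda-\psi)\,b .
\]
At $\omega=0$, take the partial derivatives in $\psi$ and $\omega$, and
the partial derivatives in $b$ and $c$ divided by $\epsilon$. It
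suffices to show that their limits at $\epsilon=0$ span
$\bigoplus_{k=1}^nH^0(K^k)\lambda^{n-k}$. The differential is then
surjective for small $\epsilon\ne0$.

The derivatives in $\psi$ span all the terms divisible by $\lambda$. In
the constant term, the derivatives in $\omega$ span
$\det\psi\cdot H^0(K)$. The map
\[
 q\longmapsto\bigl(\res_z(q/\det\psi)\bigr)_{z\in Z}
\]
identifies $H^0(K^n)/(\det\psi\cdot H^0(K))$ with the hyperplane
$\sum u_z=0$ in $\C^Z$. In this quotient, the derivatives in $b$ and
$c$ span $\rho(c)V+\ell(b)V'$. Lemmas~\ref{lem:product}
and~\ref{lem:indec} show that this is the whole hyperplane for general
$b$ and $c$.
\end{proof}

\section{Bundles approaching the theta divisor}\label{sec:boundary}

A polynomial relation among the $w_k$ would give a relation among their
leading terms at the theta divisor. We compute these terms and show
that they fill a dense set.

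\subsection{The leading terms}

Let $E_0$ be a bundle of rank $n$ and determinant $\Lambda$ with
$H^0(E_0)\ne0$; it need not be semistable. Suppose that there are a
class $\xi\in H^1(\End_0E_0)$ and bases $(a_i)$ of $H^0(E_0)$ and
$(b_j)$ of $H^0(E_0^\vee)$ such that
\begin{equation}\label{eq:transverse}
 \langle\xi a_i,b_j\rangle=\delta_{ij}
\end{equation}
for the Serre pairing. We then call
$\phi=\sum_ia_i\otimes b_i\in H^0(\End E_0\otimes K)$ a
\emph{boundary field}.

The description of the pole of the kernel in the next proof is that of
\cite{BB1,BB2}.

\begin{lemma}\label{lem:leading}
For each boundary field $\phi$, there is a family $E_t$ in
$U(n,\Lambda)$, defined for small $t\ne0$, such that
\[
 \lim_{t\to0}t^kw_k(E_t)=\frac{(-1)^{k-1}}{k}\tr\phi^k,\qquad
 \lim_{t\to0}t^k\widetilde w_k(E_t)
 =\frac{(-1)^{k-1}(k-1)}{k!}\tr\phi^k
\]
for all $k\ge2$.
\end{lemma}

\begin{proof}
\step{1. The pole of the kernel.}
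Represent $\xi$ by a trace-free matrix function $\alpha$ on a punctured
disc, and reglue $E_0$ by $\exp(t\alpha)$. The resulting $E_t$ has
determinant $\Lambda$. By \eqref{eq:transverse}, no nonzero section of
$E_0$ extends to first order. Thus $E_t$ is acyclic for small $t\ne0$.

The residue map defining the kernel $s_t$ is a map of coherent sheaves
on the $t$-disc, invertible away from zero. Hence $s_t$ is meromorphic
in $t$. Let $r\ge1$ be minimal with $t^rs_t$ holomorphic, and let
$\sigma$ be its value at $t=0$. This value has zero diagonal residue,
so $\sigma\in H^0(E_0)\otimes H^0(E_0^\vee)$.

Fix $y$ outside the gluing disc and $u\in E_{0,y}\otimes K_y^{-1}$.
Then $t^rs_t(\cdot,y)u$ extends the section $\sigma(\cdot,y)u$, with a
single pole of residue $-t^ru$ at $y$. Pair its first-order term with
$b_j$. The residue theorem gives
\[
 \langle\xi\,\sigma(\cdot,y)u,b_j\rangle=\pm\delta_{r1}\,b_j(y)u,
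\]
with a sign depending only on the gluing convention. If $r\ge2$, this
forces $\sigma=0$, contrary to minimality. So $r=1$. After replacing
$t$ by $-t$ if necessary, $\sigma(x,y)=\sum_ia_i(x)\otimes b_i(y)$.

\step{2. Rescale the distance to the diagonal.}
In frames depending holomorphically on $t$, we now have
$H_t=\Id+t^{-1}hN(x,h,t)$, where $N$ is holomorphic and
$N(x,0,0)=\phi(x)$. Put $h=t\eta$. Then \eqref{eq:hor} gives
\[
 H_t^{\hor}(x,x+t\eta)\longrightarrow
 \bigl(\Id+\eta\phi(x)\bigr)e^{-\eta\phi(x)},
\]
locally uniformly in $x$ and $\eta$. The coefficients of $\eta^k$ in
the logarithm of the determinant and in the trace of this limit are the
two expressions in the statement. The correction terms in
\eqref{eq:triangular} are $O(t^{1-k})$ and do not contribute.
\end{proof}

Let $\mathcal C\subset\bigoplus_{k=2}^nH^0(K^k)$ be the set of tuples
$(\tr\phi^2,\ldots,\tr\phi^n)$ given by boundary fields.

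\begin{lemma}\label{lem:dense}
If $\mathcal C$ is Zariski dense, then $w$ and $\widetilde w$ are
dominant.
\end{lemma}

\begin{proof}
Give the coordinates on $H^0(K^k)$ weight $k$. If a nonzero polynomial
vanishes on the image of either map, its part of highest weight
vanishes at all the limits in Lemma~\ref{lem:leading}. These limits are
dense, because the numerical factors are nonzero.
\end{proof}

\subsection{A divisor with the prescribed class}

A matrix of one-forms gives a boundary field after half of the zeros of
its determinant have been selected. The selected divisor must belong to
$|\Lambda|$. The next lemma supplies a point at which this condition can
be maintained by varying the scalar part of the matrix.

\begin{lemma}\label{lem:divisor}
Let $X$ be non-hyperelliptic and let $n\ge3$. There are a reduced
divisor $D=D_1+\cdots+D_n\in|\Lambda|$ and nonzero one-forms $\omega_i$
vanishing on $D_i$ with the following properties.
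\begin{enumerate}
\item Each $D_i$ has degree $g-1$ and $h^0(\OO(D_i))=1$.
\item The product $\omega_1\cdots\omega_n$ has simple zeros at the
points of $D$.
\item The symmetric form $Q=Q_1+\cdots+Q_n$ on $H^0(K)$ is
nondegenerate, where
$Q_i(\eta,\eta')=\sum_{z\in D_i}\res_z(\eta\eta'/\omega_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1. General position.}
We have $\deg\Lambda\ge3g-3\ge2g$. Thus $|\Lambda|$ has no base points
and has dimension $(n-1)(g-1)-1\ge g$. It fails to separate $x$ and $y$
only if $\Lambda\simeq K(x+y)$, and this determines $x+y$. So it maps
$X$ birationally onto its image. By the uniform position theorem
\cite[Chapter~III, \S1]{ACGH}, the ordered $g$-tuples of distinct points
in general members of $|\Lambda|$ form an irreducible variety. This
variety dominates $X^g$.

A general $D\in|\Lambda|$ therefore has two properties. No nonzero
one-form vanishes at $g$ of its points. A nonzero one-form vanishing at
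$g-1$ of its points is unique up to scale and has simple zeros there.
Every partition of $D$ into divisors of degree $g-1$ then satisfies (i)
and (ii). Moreover, $Q_i$ has rank $g-1$ and radical $\C\omega_i$.

\step{2. Choice of the partition.}
Choose $D_2$ arbitrarily. At least $2g-2\ge g+1$ points of $D$ remain;
select $g+1$ of them. Suitably scaled evaluation at these points
identifies $H^0(K)$ with the hyperplane $\sum u_j=0$ in $\C^{g+1}$. The
forms vanishing at $g-1$ of the points are the multiples of the
differences $e_i-e_j$ of coordinate vectors. A symmetric form on this
hyperplane for which all the $e_i-e_j$ are isotropic is zero. We can
therefore choose $D_1$ with $Q_2(\omega_1,\omega_1)\ne0$. Complete the
partition in any way.

The polynomial $\det(Q_1+cQ_2)$ now has nonzero linear term. Hence
$\sum c_iQ_i$ is nondegenerate for general nonzero constants $c_i$.
Replace $\omega_i$ by $\omega_i/c_i$.
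\end{proof}

\subsection{Density of the boundary fields}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:hyper} treats hyperelliptic curves. Let $X$ be
non-hyperelliptic. By Lemma~\ref{lem:dense}, it remains to prove that
$\mathcal C$ is dense. Steps 1--3 treat $n\ge3$, using the data of
Lemma~\ref{lem:divisor}.

\step{1. Factor a matrix through a bundle.}
Put $\psi_0=\operatorname{diag}(\omega_1,\ldots,\omega_n)$. For $\psi$
near $\psi_0$, let $D(\psi)$ consist of the zeros of $\det\psi$ near
$D$. Regard $\psi$ as an inclusion $\OO^{\oplus n}\subset K^{\oplus n}$.
Let $E(\psi)$ be the intermediate sheaf which equals $K^{\oplus n}$ at
the points of $D(\psi)$ and $\OO^{\oplus n}$ elsewhere. These bundles
form a holomorphic family, with
\[
 \OO^{\oplus n}\xrightarrow{\ a\ }E(\psi)\xrightarrow{\ b\ }K^{\oplus n},
 \qquad ba=\psi,\qquad \det E(\psi)=\OO(D(\psi)).
\]
Since $E(\psi_0)=\bigoplus\OO(D_i)$, semicontinuity gives
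$h^0(E(\psi))=n$ near $\psi_0$. The columns of $a$ and the rows of $b$
are thus bases of $H^0(E(\psi))$ and $H^0(E(\psi)^\vee)$.

The transpose of the cup product map
\[
 H^1(\End_0E(\psi))\longrightarrow
 \Hom\bigl(H^0(E(\psi)),H^1(E(\psi))\bigr)
\]
sends a constant matrix $C$ to $aCb$ modulo $H^0(K)\Id$. If
$aCb=\eta\Id$, then $C\psi=\eta\Id$. For $C\ne0$ this gives
$\psi=\eta C^{-1}$, which is impossible near $\psi_0$ because
$\omega_1$ and $\omega_2$ are not proportional. The cup product map is
therefore surjective, and some $\xi$ satisfies \eqref{eq:transverse}.

Put $\nu(\psi)=\OO(D(\psi))$ and $Y=\nu^{-1}(\Lambda)$. For $\psi\in Y$,
we have shown that $ab$ is a boundary field. Since
$\tr(ab)^k=\tr\psi^k$, it follows that
\begin{equation}\label{eq:inC}
 (\tr\psi^2,\ldots,\tr\psi^n)\in\mathcal C\qquad(\psi\in Y).
\end{equation}

\step{2. Differentiate the class of the divisor.}
Write $p_k=\tr\psi^k$, and let $e_k$ be the elementary symmetric
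functions of the eigenvalues, so that $e_n=\det\psi$. The map $\nu$
depends only on $e_n$. It therefore factors as $\bar\nu\circ p$, where
$p=(p_1,\ldots,p_n)$ and $\bar\nu$ is holomorphic near $p(\psi_0)$. A
variation $\dot e_n$ moves the class $\nu$ in the direction
\begin{equation}\label{eq:abel}
 \eta'\longmapsto-\sum_{z\in D}\res_z\bigl(\eta'\dot e_n/e_n\bigr)
 \quad\text{in }H^0(K)^*.
\end{equation}
Consider two variations, each given by a one-form $\eta$. The first is
$\dot\psi=\eta\Id$. The second is $\dot p_1=\eta$, with
$p_2,\ldots,p_n$ fixed. Both have $\dot e_n=e_{n-1}\eta$; for the
second, differentiate
$\sum e_kh^k=\exp\sum(-1)^{k-1}p_kh^k/k$. At $\psi_0$ we have
$e_{n-1}/e_n=\sum_i1/\omega_i$, so \eqref{eq:abel} is $-Q(\eta,\cdot)$
in both cases.

Nondegeneracy of $Q$ now has two consequences. First,
$Y+H^0(K)\Id$ contains a neighbourhood of $\psi_0$. Second,
$(\bar\nu,p_2,\ldots,p_n)$ is a local biholomorphism at $p(\psi_0)$.
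These remain true when the neighbourhood of $\psi_0$ is shrunk.

\step{3. Apply the matrix Noether theorem.}
By Theorem~\ref{thm:D} and Newton's identities, $p$ is a submersion on a
dense open set. This set is invariant under adding $\eta\Id$, since that
operation induces an automorphism of the target. By the first
consequence above, it meets $Y$. By the second,
$(\nu,p_2,\ldots,p_n)$ is a submersion at such a point of $Y$. Thus
$(p_2,\ldots,p_n)$ maps $Y$ onto a set with nonempty interior, and
\eqref{eq:inC} proves density.

\step{4. Rank two.}
Let $n=2$ and $\Lambda=K$. The discriminant of a $2\times2$ matrix is a
nondegenerate quadratic form on its trace-free part.
Theorem~\ref{thm:D} therefore says that
\[
 \omega=(\omega_1,\omega_2,\omega_3)\longmapsto
 \omega_1^2+\omega_2^2+\omega_3^2
\]
dominates $H^0(K^2)$. For general $\omega$, its differential
$(\eta_i)\mapsto2\sum\eta_i\omega_i$ is surjective. Define $E_0$ by
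\[
 0\longrightarrow K^{-1}\xrightarrow{\ \omega\ }\OO^{\oplus3}
 \longrightarrow E_0\longrightarrow0 .
\]
Then $\det E_0=K$ and $E_0^\vee\simeq E_0$. By Serre duality, the
surjectivity just noted says that the three resulting sections $a_i$
form a basis of $H^0(E_0)$.

An element of the kernel of $\Sym^2H^0(E_0)\to H^0(\Sym^2E_0)$ is a
quadratic form vanishing on all the planes $\omega(x)^\perp$, so it is
zero. The dual map sends $H^1(\End_0E_0)$ onto the symmetric forms on
$H^0(E_0)$. Hence \eqref{eq:transverse} can be solved with
$b_i=a_i\wedge\cdot\,$. The boundary field satisfies
\[
 \tr\phi^2=\sum_{i,j}(a_i\wedge a_j)(a_j\wedge a_i)
 =-2(\omega_1^2+\omega_2^2+\omega_3^2),
\]
and these values are dense.
\end{proof}

\section{Finiteness in rank two}\label{sec:ranktwo}

Properness requires control of every degeneration, including those in
which the leading Higgs field is nilpotent. We obtain it by varying the
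curve. The derivative of the theta function in that direction is
computed by the kernel, and its regularity bounds $\tr H_2$. The use of
variation in moduli to exploit generality follows the approach of
Arbarello and Cornalba to Petri's problem \cite{AC}.

\subsection{Derivations of the generic curve}

Choose a smooth irreducible affine variety $S$, \'etale over the moduli
stack of curves of genus $g$, whose family carries a theta
characteristic and a relative projective structure. A change of
projective structure only translates $w_2$. Let $\Bbbk$ be an algebraic
closure of $\C(S)$. In this section $X$ denotes the geometric generic
fibre, a curve over $\Bbbk$. Finiteness of $w_2$ over $\Bbbk$ implies
finiteness over a nonempty open subset of $S$.

Fix a point $p\in X(\Bbbk)$ and a formal projective coordinate $z$ at
$p$. Put $X^\circ=X\setminus\{p\}$. Every $\C$-derivation $\partial$ of
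$\Bbbk$ lifts to the smooth affine curve $X^\circ$. On Laurent
expansions, the lift has the form
\begin{equation}\label{eq:lift}
 \partial+v\,\partial_z,\qquad v\in\Bbbk((z)),
\end{equation}
where $\partial$ acts on coefficients. Up to sign, $v\,\partial_z$
represents the Kodaira--Spencer class of $\partial$. These classes
exhaust $H^1(X,K^{-1})$. Thus the functionals $q\mapsto\res(vq\,dz)$
exhaust the dual of $H^0(K^2)$.

Put $R=\Bbbk[[t]]$ and $F=\Bbbk((t))$, and extend each $\partial$ to $R$
coefficientwise. We also allow the derivation $\partial=d/dt$, for which
$v=0$. A \emph{model} of a bundle $E$ on $X_F$ is a vector bundle
$\mathcal E$ on $X_R$ with generic fibre $E$.

\subsection{The derivative of the theta function}

The logarithmic derivative of the theta function was identified with
the second-order jet of the kernel in \cite{BB1}; see also \cite{BS}.
We need a version with an integral error term, valid on any model. Its
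proof uses the description of the theta function as a determinant on a
space of polar parts \cite{SW}.

\begin{proposition}\label{prop:variation}
Let $\mathcal E$ be a model of an acyclic bundle of rank $n$ on $X_F$.
Expand the kernel as in \eqref{eq:H}, using a frame of $\mathcal E$ over
$R[[z]]$. There is a nonzero $\theta\in R$ with the following
properties. It is a unit exactly when the special fibre of $\mathcal E$
is acyclic. For every derivation $\partial$ above, there is a matrix
$\mu$ over $R((z))$ such that
\begin{equation}\label{eq:variation}
 \frac{\partial\theta}{\theta}\equiv
 \res\tr\bigl(\mu\sA+v(\sA'-H_2)\bigr)\,dz\pmod R .
\end{equation}
\end{proposition}

\begin{proof}
\step{1. Polar parts.}
Write $R((z))^n=\mathcal H_-\oplus\mathcal H_+$, with
$\mathcal H_+=R[[z]]^n$ and $\mathcal H_-=z^{-1}R[z^{-1}]^n$. Let
$P_m\subset\mathcal H_-$ consist of the polar parts of order at most
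$m$. View $W=H^0(X_R^\circ,\mathcal E)$ as a submodule of $R((z))^n$.

For large $m$, the module $W_m=H^0(\mathcal E(mp))$ is free of rank
$nm$, and $W/W_m\simeq\mathcal H_-/P_m$. Choose an $R$-isomorphism
$\beta=\beta_-+\beta_+:\mathcal H_-\to W$ such that $\beta(P_m)=W_m$ and
$\beta_--1$ has image in $P_m$. The map $\beta_-|_{P_m}$ computes the
cohomology of both fibres. Let $\theta$ be its determinant. Over $F$,
the map $\beta_-$ is invertible, and
\[
 \partial\theta/\theta=\tr\bigl((\partial\beta_-)\beta_-^{-1}\bigr).
\]
Here $\partial\beta_-$ is the entrywise derivative in the monomial
basis. All traces in this proof are traces of finite-rank operators.

\step{2. Lift the derivation.}
Since $W$ is a projective module over the coordinate ring of
$X_R^\circ$, the derivation \eqref{eq:lift} lifts to $W$. In our frame
the lift is $\partial+\sD$, where $\sD=v\,\partial_z+\mu$ for a matrix
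$\mu$ over $R((z))$. Hence $\partial\beta+\sD\beta=\beta J$ for an
$R$-linear endomorphism $J$ of $\mathcal H_-$. Taking polar parts gives
\[
 \partial\beta_-+\sD_{--}\beta_-+\sD_{-+}\beta_+=\beta_-J .
\]
The block $\sD_{-+}:\mathcal H_+\to\mathcal H_-$ has finite rank, as do
$\partial\beta_-$ and $\beta_--1$. So $J-\sD_{--}$ has finite rank, and
its trace belongs to $R$. With $\Sigma=\beta_+\beta_-^{-1}$, the last
equation becomes
\[
 (\partial\beta_-)\beta_-^{-1}+\sD_{-+}\Sigma
 =[\beta_--1,J\beta_-^{-1}]+(J-\sD_{--}).
\]
The commutator has trace zero. Therefore
$\partial\theta/\theta\equiv-\tr(\sD_{-+}\Sigma)$ modulo $R$.

\step{3. Insert the kernel.}
Put $r(x,y)=(H(x,y)-\Id)/(y-x)$. The section on $X_F^\circ$ with polar
part $f$ is $-\res_{y=p}s_E(x,y)f(y)$. Its regular part is
\[
 (\Sigma f)(x)=-\res_{y=0}r(x,y)f(y)\,dy .
\]
Summing diagonal entries in the monomial basis gives
\[
 -\tr(\sD_{-+}\Sigma)
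 =\res_{x=0}\tr\bigl(v(x)\partial_xr+\mu(x)r\bigr)\big|_{y=x}\,dx .
\]
On the diagonal, $r=\sA$ and $\partial_xr=\sA'-H_2$. This proves
\eqref{eq:variation}.
\end{proof}

\begin{proposition}[Growth of the quadratic differential]
\label{prop:growth}
Let $\mathcal E$ be a model of an acyclic bundle $E$ on $X_F$. Suppose
that $t^e\nabla$ is regular on $\mathcal E\otimes\vartheta^{-1}$, where
$e\ge0$.
\begin{enumerate}
\item If $e=0$, the special fibre of $\mathcal E$ is acyclic.
\item If $e>0$, let $\phi$ be the Higgs field induced by $t^e\nabla$ on
the special fibre. Then $t^{2e}w_2(E)$ is regular at $t=0$, with value
$-\frac12\tr\phi^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply \eqref{eq:variation} to $d/dt$. Since $v=0$ and $\sA$ is
integral, $\theta^{-1}d\theta/dt$ belongs to $R$. Thus $\theta$ is a
unit.

For (ii), let $\partial$ be a derivation of $\Bbbk$. It kills $t$, so
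$\partial\theta/\theta\in R$. As $t^e\sA$ is integral,
\eqref{eq:variation} gives $\res(v\tr H_2\,dz)\in t^{-e}R$. Substituting
\eqref{eq:w2} yields
\[
 \res\bigl(v\,(t^{2e}w_2+\tfrac12\tr\phi^2)\,dz\bigr)\in tR .
\]
These functionals exhaust the dual of $H^0(K^2)$, which proves (ii).
\end{proof}

\subsection{A model with non-nilpotent Higgs field}

It remains to choose the model. The construction below is an elementary
rank-two substitute for Simpson's extension theorem for
$\lambda$-connections \cite{Simpson}. Semistability of the special fibre
is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Both $U(2,K)$ and $H^0(K^2)$ are affine, so it suffices to prove that
$w_2$ is proper over $\Bbbk$. Consider an $F$-point of $U(2,K)$ at which
$w_2$ is integral. After replacing $t$ by a root, it is represented by
an acyclic bundle $E$ on $X_F$ with $\det E=K$. We must find a model
with acyclic special fibre, allowing a further root of $t$.

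\step{1. The second-order equation.}
The determinant identifies $E$ with $E^\vee$. By \eqref{eq:dual}, we have
$\det H(x,y)=\det H(y,x)$ in unimodular frames. Hence $\tr\sA=0$, and
$\nabla$ preserves the volume form of $E\otimes\vartheta^{-1}$.

Let $\mathcal R$ be the local ring of $X_R$ at the generic point of the
special fibre. It is a discrete valuation ring with uniformizer $t$.
Choose a nonzero rational vector field $\zeta$ on $X$ over $\Bbbk$. It
preserves $\mathcal R$ and kills $t$. Choose a cyclic rational section
$u$ of $E\otimes\vartheta^{-1}$, so that
$\Omega=u\wedge\nabla_\zeta u\ne0$. Then
\[
 \nabla_\zeta^2u=\frac{\zeta\Omega}{\Omega}\nabla_\zeta u+a\,u,
 \qquad \frac{\zeta\Omega}{\Omega}\in\mathcal R,\quad a\in F(X).
\]
Put $e=\max(0,-\frac12\ord_ta)$. After adjoining a square root of $t$,
we may assume that $e$ is an integer.

\step{2. The model.}
The lattice $\mathcal Ru\oplus\mathcal R\,t^e\nabla_\zeta u$ is preserved
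by $t^e\nabla_\zeta$. The sections of $E\otimes\vartheta^{-1}$ lying in
this lattice form a coherent reflexive sheaf on the regular surface
$X_R$, hence a vector bundle; compare \cite{Langton}. We obtain a model
of $E$ on which $t^e\nabla$ is regular.

Suppose that $e>0$. In the chosen basis, the induced Higgs field is
\[
 \phi(\zeta)=\begin{pmatrix}0&\bar a\\1&0\end{pmatrix},\qquad
 \bar a=t^{2e}a\bmod t\ne0 .
\]
Thus $\tr\phi^2\ne0$. By Proposition~\ref{prop:growth}(ii), $w_2(E)$ has
a pole, contrary to the hypothesis. So $e=0$, and part (i) shows that
the special fibre is acyclic. This proves finiteness.

The source and target both have dimension $3g-3$, so the map is
surjective. It factors through the Klein map, which is therefore finite
as well.
\end{proof}

\section{A curve in a fibre}\label{sec:six}

We now construct a nonconstant family of rank-six bundles with constant
theta divisor. It degenerates to a semistable bundle without a theta
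divisor; the first bundles of this kind were found by Raynaud
\cite{Raynaud}. Our input is the space of skew $3\times3$ matrices, a
standard example of a space of singular matrices which has no common
block decomposition forcing singularity \cite{Lovasz}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Adding fixed acyclic line bundles reduces the assertion to $n=6$, with
arbitrary determinant $\Lambda$.

\step{1. The extensions.}
Choose a cube root of $\Lambda$ and write it as $M\otimes N$, where $M$
is general of degree $g-2$. Then $N$ is general of degree $g$. Let
$\Pic^0_\circ$ be the open set of line bundles $L$ of degree zero with
$H^0(ML)=H^1(NL)=0$. It contains $\OO$, and its complement has
codimension two. For $L$ in this set, choose generators
\[
 \alpha_L\in H^0(KM^{-1}L^{-1}),\qquad\beta_L\in H^0(NL).
\]
For $e\in H^1(MN^{-1})$, put
$e(L)=\langle e,\alpha_L\beta_L\rangle$. The system $|KM^{-1}N|$ has
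dimension $g$. The divisors of the products $\alpha_L\beta_L$ are dense
in it, since each such divisor determines $L$ up to finitely many
choices.

As $h^1(MN^{-1})=g+1\ge3$, we can choose independent classes
$e_1,e_2,e_3$ with $e_i(\OO)\ne0$. By the preceding density, the vectors
$\mathbf e(L)=(e_1(L),e_2(L),e_3(L))$ span $\C^3$ as $L$ ranges over
any dense open set. For $t\in\C$, let
\[
 0\longrightarrow M^{\oplus3}\longrightarrow E_t\longrightarrow
 N^{\oplus3}\longrightarrow0
 \quad\text{have class}\quad
 \begin{pmatrix}0&e_3&-e_2\\-e_3&0&e_1\\te_2&-e_1&0\end{pmatrix}.
\]

\step{2. The theta divisor is constant.}
On $\Pic^0_\circ$, the cohomology of $E_t\otimes L$ is computed by the
connecting map $H^0(NL)^{\oplus3}\to H^1(ML)^{\oplus3}$. Its matrix is
the displayed one evaluated at $L$, with determinant
\[
 (t-1)\,e_1(L)e_2(L)e_3(L).
\]
For $t\ne1$, the bundle $E_t$ is therefore acyclic, and $\Theta_{E_t}$ is
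independent of $t$ away from a set of codimension two, hence everywhere.
By Lemma~\ref{lem:theta}, the Klein image is independent of $t\ne1$.

\step{3. The limit is semistable.}
At $t=1$ and for general $L$, the connecting matrix is skew of rank two.
Its left and right kernels are spanned by $\mathbf e(L)$. Thus
$H^0(E_1\otimes L)$ is spanned by a section with image
$\mathbf e(L)\beta_L$ in $(NL)^{\oplus3}$. Likewise,
$\Hom(E_1,KL^{-1})$ is spanned by a map whose restriction to
$M^{\oplus3}$ is $\mathbf e(L)\alpha_L$.

Suppose that a subbundle $E'\subset E_1$ has $\chi(E')>0$. Then
$H^0(E'\otimes L)\ne0$, so $\chi(E')=1$ and $E'\otimes L$ contains the
section just described. At any given point, $\beta_L$ is nonzero for
general $L$. Since the vectors $\mathbf e(L)$ span $\C^3$, the map
$E'\to N^{\oplus3}$ is surjective.

Dually, $\chi(E_1/E')<0$ gives $\Hom(E_1/E',KL^{-1})\ne0$. The maps
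$\mathbf e(L)\alpha_L$ therefore kill $E'\cap M^{\oplus3}$, and this
intersection is zero. Hence $E'\simeq N^{\oplus3}$ has Euler
characteristic three, a contradiction.

\step{4. The family is nonconstant.}
All the $E_t$ are semistable, so they define a morphism from the affine
line to the moduli space. It sends $t=1$ into the theta divisor and
every other point into $U(6,\Lambda)$. The image of
$\C\setminus\{1\}$ is consequently a curve, contained in one fibre of
the Klein map. Both conclusions persist after adding acyclic line
bundles.
\end{proof}

\begin{remark}[What is settled, and what is open]
For $\Lambda=\vartheta^n$, Theorem~\ref{thm:A} and
Proposition~\ref{prop:hyper} decide dominance of the Wirtinger map for
all curves and all $(n,g)\ne(2,2)$. In the remaining case,
Theorem~\ref{thm:B} applies to a general curve. Finiteness on a general
curve is decided except when $g\ge3$ and $3\le n\le5$. The proof of
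Theorem~\ref{thm:B} does not reach these ranks, because a deformation of
the curve controls only $\tr H_2$, whereas $w_3$ also involves
$\tr H_3$ and $\tr(\sA H_2)$. We also leave open the finiteness of the
rank-two Klein map on special curves, and the degree of the Wirtinger
map.
\end{remark}

\end{document}
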